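\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\local}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\col}{\varphi}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Exp}{\mathsf{E}}
\DeclareMathOperator{\Ent}{Ent}

\title{The Price of Congested Relays:\\ Tight Bounds for Coloring Power Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

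\begin{document}
\maketitle

\begin{abstract}
We determine the randomized \congest complexity of distance-$k$ coloring with $\Delta^k+1$ colors, up to a constant factor, for every fixed $k\ge3$. For $\poly\log n\le\Delta\le n^{1/(k+1)}$, it is $\Theta(\Delta^{(k-1)/2}/\log n)$ when $k$ is odd and $\Theta(\Delta^{(k-2)/2}\log\Delta/\log n)$ when $k$ is even. No super-constant lower bound was known in this range. As a function of $n$, distance-3 coloring needs $\Omega(n^{1/3}/\log n)$ rounds, whereas distance-2 coloring takes $\poly\log\log n$ rounds [Flin, Halld\'orsson, Nolin, DISC'23].

Extra colors do not remove the obstacle. For every $k\ge3$, any $\poly(\Delta)$-coloring of $G^k$ needs $n^{\Omega(1)}$ rounds. At distance four, $\Omega(\Delta/\log n)$ rounds are needed even when the number of colors is a small constant times $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

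A distributed network is modeled by an $n$-node graph $G=(V,E)$ of maximum degree at most $\Delta$, whose nodes carry distinct $O(\log n)$-bit identifiers and exchange messages with their neighbors in synchronous rounds. Messages have unbounded length in the \local model and $O(\log n)$ bits in the \congest model.

A \emph{distance-$k$ coloring} gives different colors to any two nodes at distance at most $k$. It is a proper coloring of the power graph $G^k$, and the greedy algorithm finds one with $\Delta^k+1$ colors. In \local, a round on $G^k$ costs $k$ rounds on $G$, so this is no harder than ordinary coloring. In \congest, the problem is a basic test of whether symmetry breaking remains fast when conflicting nodes can only talk through relays.

For $k=2$ it does: Flin, Halld\'orsson and Nolin \cite{FHN23} color $G^2$ with $\Delta^2+1$ colors in $\poly\log\log n$ rounds. For $k\ge3$, all known algorithms take a number of rounds polynomial in $\Delta$. \emph{Verifying} an arbitrary distance-$k$ coloring is known to need $\widetilde\Omega(\Delta^{\floor{(k-1)/2}})$ rounds \cite{FHN20}. This does not bound the cost of \emph{computing} one, since an algorithm is free to aim for a coloring that is easy to certify. As pointed out in \cite[Section 2]{FHN24b}, no super-constant lower bound was known for computing a distance-$k$ coloring when $k\ge3$ and $\Delta\gg\log n$.

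\paragraph{Our Contribution.}
We give matching lower and upper bounds for every $k\ge 3$. Throughout, $k$ is a constant.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $\log^{24}n\le\Delta\le n^{1/(k+1)}$. The randomized \congest round complexity of distance-$k$ coloring with $\Delta^k+1$ colors is
\[
\Theta\left(\frac{\Delta^{(k-1)/2}}{\log n}\right)\ \text{ for odd $k$,}
\qquad\text{and}\qquad
\Theta\left(\frac{\Delta^{(k-2)/2}\log\Delta}{\log n}\right)\ \text{ for even $k$.}
\]
\end{theorem}

The algorithm uses private coins and succeeds with high probability. The lower bound holds for $O(\Delta^k)$ colors, with shared randomness, and for any success probability above $2^{2-\sqrt\Delta}$. Without the $\log\Delta$ factor it extends to $\Delta=\Theta(n^{1/k})$ (Proposition~\ref{prop:lower}), where it reads $\Omega(n^{\floor{(k-1)/2}/k}/\log n)$. The complexity thus jumps from $\poly\log\log n$ at distance two to $\Omega(n^{1/3}/\log n)$ at distance three.

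Many applications need only a $\poly(\Delta)$-coloring of $G^k$, which takes $O(\log^*n)$ rounds of \local \cite{Linial92}. The next two theorems show that this relaxation also has polynomial complexity in \congest. Both apply to randomized algorithms with success probability at least $1/2$.

\begin{theorem}\label{thm:four}
Let $k\ge4$ and $a=\floor{k/4}$. There is a constant $C$ such that, if $\Delta\ge C\log n$ and $\Delta^k<q\le n/(C\Delta^{a-1})$, then distance-$k$ coloring with $q$ colors needs $\Omega(\Delta^a/\log n)$ rounds of \congest.
\end{theorem}

In particular, distance-4 coloring has complexity $\widetilde\Theta(\Delta)$ for every number of colors from $\Delta^4+1$ to $n/C$.

\begin{theorem}\label{thm:three}
Fix an integer $L\ge1$ and a real $\alpha\ge1$. There is a constant $C$ such that, if $\Delta\ge C$ and $n\ge C\Delta^{L+2}$, then distance-3 coloring with $\alpha\Delta^{L+2}$ colors needs $\Omega(\Delta^{1/L}/\log n)$ rounds of \congest.
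\end{theorem}

These results rule out two standard local reductions on power graphs. First, a maximal independent set of $G^k$ can be computed in $\poly\log n$ rounds of \congest \cite{MPU23}, so coloring $G^k$ does not reduce efficiently to it. Second, a random coloring of $G^3$ with sufficiently many $\poly(\Delta)$ colors satisfies any given polynomial criterion of the Lov\'asz Local Lemma. Such instances therefore need $n^{\Omega(1)}$ rounds once events may depend on variables three hops away.

\subsection{Related Work}

Ordinary $(\Delta+1)$-coloring takes $\poly\log\log n$ randomized rounds in both models, and $O(\log^*n)$ rounds when $\Delta$ is a large enough polylogarithm \cite{HKNT22,HNT22}. Distance-2 coloring in \congest was brought from $\poly\log n$ rounds \cite{HKM20}, through $O(\log n)$ \cite{HKMN20}, to $\poly\log\log n$ \cite{FHN23}.

For general $k$, write $r=\floor{(k-1)/2}$. Barenboim and Goldenberg \cite{BG24} compute an $O(\Delta^{2k})$-coloring of $G^k$ deterministically in $O(\Delta^r\log\Delta\log^*n)$ rounds. Flin, Halld\'orsson and Nolin \cite{FHN24b} compute a $(\Delta^k+1)$-coloring in $O(\Delta^r\log^4\log n)$ randomized rounds. Their work on cluster graphs \cite{FHN24a} replaces the last factor by $\log^*n$ for large degrees.

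The closest lower bounds are the verification bound of Fraigniaud, Halld\'orsson and Nolin \cite{FHN20} and a bound of \cite{FHN24b} for \emph{virtual graphs}. The latter says that 3-coloring a 2-regular graph, embedded in the network with congestion $\mathsf c$, takes $\Omega(\mathsf c/\log n)$ rounds. It uses independent copies of a constant-size gadget with only three colors, and it does not apply to power graphs. Polynomial \congest lower bounds are also known for coloring with the chromatic number of colors \cite{CKP17}, which is a global problem, and for a specially designed locally checkable problem \cite{BCMOS21}.

We build on several earlier ideas. Lemma~\ref{lem:containers} is a multiparty form of a phenomenon found by Babai, Frankl and Simon \cite{BFS86} for set disjointness under product distributions; see \cite{DOR21} for multiparty protocols. Its sharp two-party form is due to Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST24,HMST26}. Like them, and like Alon and Frankl \cite{AF85}, we take unions of random samples. Our algorithm splits nodes and colors into groups while keeping a leftover set of nodes, as in \cite{Parter18,CFGUZ19}. It describes long lists of candidate colors by short seeds, as in \cite{HN23,HNT22}.

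\paragraph{Open Problems.}
With a large polynomial number of colors, our exponent is tight only for $k=4$. Is $\widetilde\Omega(\Delta^r)$ the right bound for every $\poly(\Delta)$-coloring of $G^k$? For $k=3$, even an exponent independent of $L$ in Theorem~\ref{thm:three} is open. We also do not know whether the upper bound of Theorem~\ref{thm:main} can be attained deterministically.

\subsection{Our Techniques in a Nutshell}

\paragraph{Challenges.}
The usual way to prove a \congest lower bound is to split the network between two players and reduce from set disjointness. Here a valid coloring always exists, so there is no evident decision problem to encode. Worse, the two players can avoid all conflicts between their sides without communicating, by each taking half of the colors.

\paragraph{Splitting the Colors Is the Only Cheap Strategy.}
Suppose each player attaches its ends of the cut edges to many random nodes of its own. We show that if little is communicated, the players \emph{must} use nearly disjoint sets of colors. The reason is that the random attachments carry far more information than the coloring does. We can therefore reveal the entire output to all players at negligible cost. Once the coloring is fixed, the freedom to choose it is gone, and what remains is a disjointness problem under a product distribution.

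\paragraph{Making Splitting Impossible.}
We then build networks in which the colors cannot be split. For Theorem~\ref{thm:main}, each player owns a clique of $G^k$ with $\Omega(\Delta^k)$ nodes, and there are too many players. For Theorem~\ref{thm:four}, two players attach to the same set of nodes. For Theorem~\ref{thm:three}, we nest the construction so that the colors must be split again at each of $L$ levels.

\paragraph{Paying for Congestion Only Once.}
A random color trial on $G^k$ sends information about $\Delta^r$ nodes across an edge. Our algorithm performs only a constant number of such expensive steps. One of them discovers a low-degree graph that contains all future conflicts of almost all nodes. The few remaining nodes can afford to send their queries one hop further.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:overview} states the main intermediate results. Section~\ref{sec:networks} derives all three lower bounds from one lemma, which is proved in Section~\ref{sec:segregation}. Section~\ref{sec:algorithm} gives the algorithm. Concentration inequalities are collected in the appendix.

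\section{Preliminaries \& Definitions}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are in base two and $[t]=\{1,\dots,t\}$. We set $r=\floor{(k-1)/2}\ge1$, so that $k\in\{2r+1,2r+2\}$. We put $\lambda=1$ for odd $k$ and $\lambda=\log\Delta$ for even $k$. The number of colors is $q$. The ball $B_i(v)$ consists of the nodes at distance at most $i$ from $v$, and $|B_i(v)|\le2\Delta^i$. Nodes know $n$ and $\Delta$, which we assume to be sufficiently large. With high probability (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$.

\paragraph{Algorithms and Budgets.}
An algorithm has \emph{budget} $b$ if it runs for a fixed number of rounds, with messages of fixed length, and sends $b$ bits in total over each edge in each direction. A $T$-round \congest algorithm has budget $O(T\log n)$. Our lower bounds are bounds on the budget. They allow unlimited local computation, shared randomness, and initial knowledge of the neighbors' identifiers.

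In each construction, identifiers are fixed in advance and ports are ordered by identifier. We extend the local rules of an algorithm arbitrarily so that, on graphs violating the degree bound, it still has budget $b$ and outputs colors in $[q]$. A construction with fewer than $n$ nodes is padded by attaching a path to one node. Our constructions leave a spare unit of degree for this.

\subsection{Wirings}

\begin{definition}[Wiring]\label{def:wiring}
A \emph{wiring scheme} has $t\ge2$ \emph{players}, $H$ \emph{hubs}, $m$ \emph{slots} per player and hub, and a set $X$ of \emph{terminals}. For each hub $h\in[H]$, it specifies pairwise disjoint nonempty sets $X_{1,h},\dots,X_{t,h}\subseteq X$.

A \emph{wiring} $\omega=(\omega_1,\dots,\omega_t)$ selects a terminal $\omega_i(h,j)\in X_{i,h}$ for every slot $(i,h,j)\in[t]\times[H]\times[m]$. In a \emph{random wiring}, all selections are uniform and independent.
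\end{definition}

\begin{definition}[Realization]\label{def:realization}
A \emph{realization} of a wiring scheme is a family of graphs $G_\omega$, one for each wiring, on a common node set. This set is partitioned into $V_0,V_1,\dots,V_t$, where $V_0$ may be empty and $X\subseteq V_1\cup\dots\cup V_t$. We require:
\begin{enumerate}
\item[(R1)] $G_\omega$ is the union of a fixed graph and, for each $i\in[t]$, a set of edges inside $V_i$ that depends only on $\omega_i$;
\item[(R2)] for all $h,j,j'$ and $i\ne i'$, the terminals $\omega_i(h,j)$ and $\omega_{i'}(h,j')$ are within distance $k$ in $G_\omega$.
\end{enumerate}
The \emph{cut size} $W$ is the number of ordered pairs $(v,w)$ of adjacent nodes with $v\in V_i$ and $w\notin V_i$ for some $i\ge1$. By (R1), it does not depend on $\omega$.
\end{definition}

A padding path is placed in the part to which it is attached, so it does not change $W$.

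\begin{definition}[Segregation]
The \emph{segregation} of a coloring $\col:X\to[q]$ is
\[
\seg(\col)=\frac1{tH}\sum_{h\in[H]}\ \sum_{c\in[q]}\ \max_{i\in[t]}\frac{|X_{i,h}\cap\col^{-1}(c)|}{|X_{i,h}|}\ .
\]
\end{definition}

The segregation equals $1$ when, at every hub, the players' sets use disjoint colors. It equals $1/t$ when, at every hub, they all have the same color distribution.

\section{Detailed Overview of the Proofs}\label{sec:overview}

\paragraph{Lower Bounds.}
All our lower bounds rest on the following lemma.

\begin{lemma}[Segregation Lemma]\label{lem:seg}
Consider a realization with cut size $W$ and a randomized algorithm with budget $b$ and colors in $[q]$. Let $M=H\cdot\min\{q,|X|\}$, let $\sigma\in(0,1)$, and let $\gamma\ge\log(tM+1)$. Suppose that
\begin{equation}\label{eq:cond}
\frac{Wb}{tHm}+\frac{|X|\log q}{tHm}+\frac{4\gamma\sqrt M}{Hm}\ <\ \log\frac1\sigma\ .
\end{equation}
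Run the algorithm on $G_\omega$ for a random wiring $\omega$. The probability that it outputs a proper distance-$k$ coloring whose restriction to $X$ has segregation at most $\sigma$ is at most $2^{1-\gamma}$.
\end{lemma}

The terms of \eqref{eq:cond} are measured in bits per slot. The first is the actual communication. The second pays for revealing the output, and the third for allowing errors. In our applications the last two terms are small, so the communication must be of order $\log(1/\sigma)$ bits per slot.

An edge can have $m=\Theta(\Delta^r)$ slots behind it. For even $k$, as many as $\Theta(\Delta)$ players can meet at a hub with one cut edge each. This makes $\sigma$ polynomially small and explains the factor $\log\Delta$.

\begin{proposition}[Lower Bound]\label{prop:lower}
Fix $k\ge3$ and $\alpha\ge1$. There is a constant $C$ such that the following holds for $\Delta\ge C$ and $q\le\alpha\Delta^k$. Suppose an algorithm with budget $b$ computes a distance-$k$ $q$-coloring with probability more than $2^{2-\sqrt\Delta}$ on every $n$-node graph of maximum degree at most $\Delta$.
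\begin{enumerate}
\item[(a)] If $n\ge C\Delta^k$, then $b=\Omega(\Delta^r)$.
\item[(b)] If $k$ is even and $n\ge\Delta^{k+1}$, then $b=\Omega(\Delta^r\log\Delta)$.
\end{enumerate}
\end{proposition}

\paragraph{The Algorithm.}
The matching upper bound has four steps.
\begin{enumerate}
\item Defer a $\Delta^{-1/8}$ fraction of the nodes. Split the others at random into groups, each with its own block of about $\sqrt\Delta$ colors (Section~\ref{sec:groups}).
\item At the middle of every path of length at most $k$, detect the groups that occur twice nearby (Section~\ref{sec:repeated}).
\item Color each group from its block (Section~\ref{sec:active}).
\item Color the deferred nodes by sampling from all remaining colors (Section~\ref{sec:deferred}).
\end{enumerate}
Step 2 and the setup of Step 4 send $O(\lambda\Delta^r)$ bits per edge. Everything else is cheaper by a power of $\Delta$, up to logarithmic factors.

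\begin{proposition}[Upper Bound]\label{prop:upper}
For $k\ge3$ and $\Delta\ge\log^{24}n$, a distance-$k$ coloring with $\Delta^k+1$ colors can be computed w.h.p.\ in $O(\lambda\Delta^r/\log n)$ rounds of \congest.
\end{proposition}

\section{Building Hard Networks}\label{sec:networks}

In this section, $o(1)$ refers to $\Delta\to\infty$. When several slots call for the same edge, it is added only once.

We use the \emph{de Bruijn graph} on $[p]^k$, in which $x_1x_2\dots x_k$ is adjacent to $x_2\dots x_ky$ for each $y\in[p]$, loops omitted. It has maximum degree at most $2p$ and diameter at most $k$. Hence a distance-$k$ coloring is injective on its $p^k$ nodes.

\subsection{Few Colors: Proof of Proposition~\ref{prop:lower}}

Let $p=\floor{\Delta/8}\ge\Delta/16$, $N=p^k$ and $\alpha'=16^k\alpha$, so that $q\le\alpha'N$. Take $t=\ceil{2\alpha'}$ in case (a) and $t=p$ in case (b). Set
\[
m=p^r,\qquad H=p^{k+1-r},\qquad\text{so that}\quad Hm=pN\ \text{ and }\ H\le N .
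\]

\paragraph{The Network.}
Player $i$ owns a copy $X_i$ of the de Bruijn graph on $[p]^k$. We put $X=\bigcup_iX_i$ and $X_{i,h}=X_i$ for all $h$.

For each hub $h$, player $i$ also owns a complete $p$-ary tree of depth $r-1$ with root $\rho_{i,h}$. For $r=1$ this tree is a single node. Each of its $p^{r-1}$ leaves hosts $p$ of the slots $(i,h,j)$, and is joined to the terminals that these slots select. The part $V_i$ consists of $X_i$ and these $H$ trees.

In case (a), the roots $\rho_{1,h},\dots,\rho_{t,h}$ form a clique for each $h$, so $W=t(t-1)H$. In case (b), they are instead joined to a new node $z_h\in V_0$, so $W=tH$.

Property (R1) is clear. A selected terminal is within distance $r$ of the corresponding root. Terminals selected at the same hub are thus within distance $2r+1\le k$ in case (a), and $2r+2=k$ in case (b). This is (R2).

\paragraph{Size and Degrees.}
The trees of one player have at most $2Hp^{r-1}=2N$ nodes. There are therefore at most $3tN+H\le4tp^k\le n$ nodes before padding.

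Nodes other than terminals have degree at most $2p$. The number of slots selecting a given terminal is binomial with mean $Hm/N=p$, so it exceeds $2p$ with probability at most $e^{-p/3}$. By a union bound over the $\poly(\Delta)$ terminals, all degrees are at most $4p<\Delta$ with probability at least $1/2$. Hence the algorithm succeeds on a random $G_\omega$ with probability more than $2^{1-\sqrt\Delta}$.

\paragraph{Applying the Lemma.}
A proper coloring $\col$ is injective on each $X_i$. Each color thus contributes at most $1/N$ to the inner sum defining $\seg(\col)$, and
\[
\seg(\col)\le\frac q{tN}\le\frac{\alpha'}t\ .
\]
This is at most $\sigma:=1/2$ in case (a), and at most $\sigma:=p^{-1/2}$ in case (b).

Take $\gamma=\sqrt\Delta$, which exceeds $\log(tM+1)=O(\log\Delta)$. The second term of \eqref{eq:cond} is $(\log q)/p=o(1)$. Since $M\le Hq\le\alpha'H^2m/p$, the third term is at most
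\[
4\gamma\sqrt{\frac{\alpha'}{pm}}\le\frac{4\sqrt{\alpha'\Delta}}p=o(1)\ .
\]
The first term is $(t-1)b/m$ in case (a) and $b/m$ in case (b).

So \eqref{eq:cond} holds if $b\le m/(2t)$ in case (a), or if $b\le(m/4)\log p$ in case (b). Lemma~\ref{lem:seg} would then bound the success probability by $2^{1-\sqrt\Delta}$, a contradiction. As $m=\Theta(\Delta^r)$, the proposition follows. \qed

\subsection{Many Colors: Proof of Theorem~\ref{thm:four}}

Let $p=\floor{\Delta/8}$, $t=2$ and $m=p^a$. Let $N$ be the least power of two with $N\ge2q$. The terminals are the $N$ vectors of $X=\mathbb F_2^{\log N}$, and the hubs are the $H=N-1$ nonzero vectors. Put
\[
X_{1,h}=\{x:\langle h,x\rangle=0\},\qquad X_{2,h}=\{x:\langle h,x\rangle=1\}\ .
\]

\paragraph{The Network.}
For $i\in\{1,2\}$, the part $V_i$ consists of complete $p$-ary trees of depth $a-1$: a tree $T_{i,x}$ for each terminal $x$, and a tree $T'_{i,h}$ for each hub $h$. The leaves of each tree are numbered by $[p^{a-1}]$, and $V_0$ is empty.

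The terminal $x$ is the root of $T_{1,x}$, and it is joined to the root of $T_{2,x}$. The roots of $T'_{1,h}$ and $T'_{2,h}$ are joined as well. These are the only edges between the parts, so $W=2(N+H)\le4N$.

Each leaf of $T'_{i,h}$ hosts $p$ of the slots $(i,h,j)$. If a slot at leaf number $y$ selects $x$, we join that leaf to leaf number $y$ of $T_{i,x}$. This satisfies (R1). It also puts the roots of $T'_{i,h}$ and $T_{i,x}$ within distance $2a-1$. Terminals selected by the two players at one hub are thus within distance $2(2a-1)+2=4a\le k$, which is (R2).

\paragraph{Size and Degrees.}
There are at most $4N$ trees, with at most $2p^{a-1}$ nodes each. This is at most $32q\Delta^{a-1}\le n$ nodes in total.

A leaf of $T_{i,x}$ can be reached by at most $pH$ slots, each with probability at most $2/N$. It is reached by more than $4p$ of them with probability at most $e^{-2p/3}$. Since $\Delta\ge C\log n$, all degrees are at most $4p+1<\Delta$ with probability at least $1/2$. The algorithm therefore succeeds on a random $G_\omega$ with probability at least $1/4$.

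\paragraph{No Coloring Is Segregated.}
Let $\col:X\to[q]$ be arbitrary. Pairing up terminals inside each color class gives at least $(N-q)/2\ge N/4$ disjoint monochromatic pairs. Let $P_h$ count the pairs with one terminal in $X_{1,h}$ and the other in $X_{2,h}$. Each pair is counted by $N/2$ of the $N-1$ hubs, so the average of $P_h$ is at least $N/8$.

For a fixed $h$, write $n_{i,c}=|X_{i,h}\cap\col^{-1}(c)|$. Then
\[
\sum_c\max\{n_{1,c},n_{2,c}\}=N-\sum_c\min\{n_{1,c},n_{2,c}\}\le N-P_h\ .
\]
Since $|X_{i,h}|=N/2$, averaging over $h$ gives $\seg(\col)\le7/8$.

\paragraph{Applying the Lemma.}
Take $\sigma=7/8$ and $\gamma=2\log N$. This is allowed because $2M+1=2Hq+1\le N^2$. Using $2H\ge N$, the left side of \eqref{eq:cond} is at most $(4b+17\log N)/m$. The right side exceeds $1/6$.

We have $m\ge\Delta/16\ge(C/16)\log N$. For large $C$, condition \eqref{eq:cond} therefore holds whenever $b\le m/48$. The success probability would then be at most $2/N^2<1/4$. Hence $b>m/48=\Omega(\Delta^a)$. \qed

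\subsection{Many Colors at Distance Three: Proof of Theorem~\ref{thm:three}}

We nest $L$ levels of the first construction. The slots of a higher level open new channels between the players of a lower level. To keep these channels narrow, the number of slots per terminal drops by a factor of about $\Delta^{1/L}$ from each level to the next.

Let $\beta=\floor{(\Delta/8)^{1/L}}$ and $p=\beta^L$, so that $\Delta/16\le p\le\Delta/8$ for large $\Delta$. Let $K=\ceil{2\alpha16^{L+2}}$ and $t=K\beta^{L-1}\le p$. The terminals form the set $X^*=[t]^L\times[p]^3$, of size
\begin{equation}\label{eq:many}
|X^*|=K^Lp^{L+2}\ge2q\ .
\end{equation}
For $0\le\ell\le L$, a \emph{block of level $\ell$} is a set of terminals obtained by fixing the first $L-\ell$ coordinates. It has size $N_\ell=t^\ell p^3$. A block $Q$ of level $\ell\ge1$ is the disjoint union of $t$ blocks $Q_1,\dots,Q_t$ of level $\ell-1$, its \emph{children}.

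\paragraph{The Network.}
Each block of level $0$ carries a de Bruijn graph on $[p]^3$. For $1\le \ell\le L$, let
\[
d_\ell=\beta^{L+1-\ell},\qquad H_\ell=d_\ell N_{\ell-1}/p\ .
\]
Each block $Q$ of level $\ell\ge1$ gets its own wiring scheme, with terminal set $Q$, $t$ players, $H_\ell$ hubs, $m=p$ and $X_{i,h}=Q_i$. We write $\seg_Q$ for the segregation in this scheme.

For each $i$ and $h$ we add a \emph{relay} node $\rho_{Q,i,h}$, joined to the terminals selected by the slots $(i,h,j)$ of $Q$. For each $h$, the relays $\rho_{Q,1,h},\dots,\rho_{Q,t,h}$ form a clique. The wirings of all blocks are random and independent.

\paragraph{Size and Degrees.}
Level $\ell$ has $|X^*|d_\ell/p$ relays, and $\sum_\ell d_\ell\le2p$. So there are at most $3|X^*|\le n$ nodes.

Relays have degree at most $p+t\le2p$. A terminal is selected by $d_\ell$ slots of level $\ell$ in expectation. It is selected by more than $4p$ slots in total with probability at most $e^{-2p/3}$. With probability at least $1/2$, all degrees are thus at most $6p<\Delta$. The algorithm succeeds on our random network with probability at least $1/4$.

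\paragraph{Some Block Is Not Segregated.}
Let $\sigma=1-1/(2L)$. We claim that every proper $q$-coloring $\col$ has a block $Q$ with $\seg_Q(\col)\le\sigma$.

Suppose not. For each block $Q$ of positive level and each color $c$, let the \emph{owner} of $c$ in $Q$ be a child containing the most terminals of color $c$. Call a terminal of $Q$ \emph{stray in $Q$} if it lies outside the owner of its color. Exactly $(1-\seg_Q(\col))|Q|<|Q|/(2L)$ terminals are stray in $Q$. Summing over the $L$ levels, more than $|X^*|/2$ terminals are stray in no block.

By \eqref{eq:many}, two of these terminals have the same color $c$. Both lie in the owner of $c$ in $X^*$, then in the owner of $c$ in that block, and so on. They lie in a common block of level $0$, hence within distance three. This contradiction proves the claim.

\paragraph{Applying the Lemma.}
Suppose that $b\le\beta/(4L(K+4))$, and fix a block $Q$ of level $\ell\ge1$. The number of slots of higher levels that select a terminal of $Q$ has mean
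\[
N_\ell\sum_{j>\ell}d_j\le2N_\ell d_\ell/\beta\ .
\]
Since $N_\ell d_\ell/\beta\ge p^3$, this number is at most $4N_\ell d_\ell/\beta$ except with probability $e^{-2p^3/3}$. Fix the wirings of all blocks other than $Q$ so that this bound holds.

Let $V_i$ consist of $Q_i$, the relays of all blocks contained in $Q_i$, and the relays $\rho_{Q,i,h}$ for all $h$. Let $V_0$ contain the remaining nodes. This is a realization of the scheme of $Q$ for $k=3$. An edge leaving $V_i$, for $i\ge1$, either joins two relays of $Q$ or joins a terminal of $Q$ to a relay of a higher level. Hence
\[
W\le t^2H_\ell+4N_\ell d_\ell/\beta,\qquad\text{while}\qquad tH_\ell m=N_\ell d_\ell\ .
\]

Take $\gamma=\sqrt\beta$, which exceeds $\log(tM+1)=O(\log\Delta)$. The first term of \eqref{eq:cond} is at most $b(t/p+4/\beta)=(K+4)b/\beta\le1/(4L)$. The second is $(\log q)/d_\ell=o(1)$. Since $M\le H_\ell N_\ell$, the third is at most
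\[
\frac{4\gamma}p\sqrt{\frac{N_\ell}{H_\ell}}=4\gamma\sqrt{\frac t{p\,d_\ell}}\le4\sqrt{\frac K\beta}=o(1)\ .
\]
As $\log(1/\sigma)\ge1/(2L)$, condition \eqref{eq:cond} holds.

By Lemma~\ref{lem:seg}, the output is proper with $\seg_Q\le\sigma$ with probability at most $2^{1-\sqrt\beta}+e^{-2p^3/3}$ overall. By the claim and a union bound over the $\poly(\Delta)$ blocks, the output is proper with probability $o(1)$. This is a contradiction, so $b=\Omega(\beta)=\Omega(\Delta^{1/L})$. \qed

\section{Forcing Segregation}\label{sec:segregation}

We now prove Lemma~\ref{lem:seg}. If the algorithm never erred, its communication would determine disjoint sets of colors that the players can place at each hub. We first show that a small probability of success is enough to find such sets.

\subsection{Disjoint Containers}

\begin{lemma}[Containers]\label{lem:containers}
Let $U$ be a set of at most $M$ elements, where $M\ge1$, and let $\gamma\ge\log(tM+1)$. Let $S_1,\dots,S_t$ be independent random subsets of $U$ that are pairwise disjoint with probability at least $2^{-\gamma}$. Then there are fixed, pairwise disjoint sets $A_1,\dots,A_t\subseteq U$ with
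\[
\Pr[S_i\subseteq A_i\text{ for all }i]\ \ge\ 2^{-(2t\sqrt M+2)\gamma}\ .
\]
\end{lemma}

\begin{proof}
We write $\Ent$ for entropy, $I$ for mutual information, and $D$ for relative entropy. Let $\mu$ be the law of $(S_1,\dots,S_t)$, and let $\nu$ be $\mu$ conditioned on pairwise disjointness. Then $D(\nu\|\mu)\le\gamma$. For the rest of the proof, $S=(S_1,\dots,S_t)$ is drawn from $\nu$. We construct random containers for $S$ that reveal little about it.

\emph{Construction.}
Let $s=\floor{\sqrt M}$ and $O_i=\bigcup_{i'\ne i}S_{i'}$. Given $S$, draw sets $Y_{i,j}$ independently for $i\in[t]$ and $j\in[s]$, where $Y_{i,j}$ follows the conditional law of $O_i$ given $S_i$. Each $Y_{i,j}$ is disjoint from $S_i$, so
\[
C_i:=U\setminus\bigcup_{j\in[s]}Y_{i,j}\ \supseteq\ S_i\ .
\]
The sets $C_i$ may overlap. We resolve the overlaps that matter with the list
\[
Z=\{(i,e):e\in S_i\text{ and }e\in C_{i'}\text{ for some }i'\ne i\}\ .
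\]
Let $A_i$ consist of the elements that lie in $C_i$ and in no other $C_{i'}$, together with all $e$ such that $(i,e)\in Z$.

Then $S_i\subseteq A_i$. An element occurring in $Z$ lies in at least two of the sets $C_i$, and it occurs in $Z$ only once because the $S_i$ are disjoint. Hence the $A_i$ are pairwise disjoint. They are determined by $(Y,Z)$, where $Y=(Y_{i,j})_{i,j}$.

\emph{The information in $Y$.}
Since $\mu$ is a product measure, $D(\nu\|\mu)$ equals $I(S_i;(S_{i'})_{i'\ne i})$ plus the relative entropies of the two marginals. In particular, $I(S_i;O_i)\le\gamma$.

The set $Y_{i,j}$ depends on $S$ only through $S_i$, and $(S_i,Y_{i,j})$ has the same law as $(S_i,O_i)$. So $I(S;Y_{i,j})\le\gamma$. As the $Y_{i,j}$ are independent given $S$,
\[
I(S;Y)\le\sum_{i,j}I(S;Y_{i,j})\le t\sqrt M\,\gamma\ .
\]

\emph{The information in $Z$.}
Given $S_i$, the sets $O_i,Y_{i,1},\dots,Y_{i,s}$ are independent and identically distributed. If each of them contains an element $e$ with probability $\pi$, then $e\in O_i\cap C_i$ with probability $\pi(1-\pi)^s\le1/(s+1)$.

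Every element occurring in $Z$ lies in some $O_{i'}\cap C_{i'}$. Therefore $\Exp|Z|\le tM/(s+1)\le t\sqrt M$. Listing the pairs of $Z$, followed by a stop symbol, is a prefix-free encoding over an alphabet of at most $tM+1$ symbols. Thus
\[
\Ent(Z)\le(\Exp|Z|+1)\log(tM+1)\le(t\sqrt M+1)\gamma\ .
\]

\emph{Conclusion.}
Let $R_A$ be the set of tuples whose $i$-th entry is contained in $A_i$ for all $i$. The conditional law $\nu_{Y,Z}$ of $S$ given $(Y,Z)$ is supported on $R_A$, so $D(\nu_{Y,Z}\|\mu)\ge\log(1/\mu(R_A))$. Taking expectations,
\begin{align*}
\Exp\log\frac1{\mu(R_A)}
&\le\Exp D(\nu_{Y,Z}\|\mu)=D(\nu\|\mu)+I(S;Y,Z)\\
&\le\gamma+I(S;Y)+\Ent(Z)\le(2t\sqrt M+2)\gamma\ .
\end{align*}
Some outcome of $(A_1,\dots,A_t)$ satisfies this bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:seg}}

By averaging over its coins, we may assume that the algorithm is deterministic. Let $\mathcal E$ be the event that its output is proper and has segregation at most $\sigma$ on $X$. Suppose that $\Pr[\mathcal E]>2^{1-\gamma}$.

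\paragraph{Records Define Product Sets.}
The \emph{record} of a wiring consists of all messages sent along the $W$ ordered pairs of the cut, together with the output colors of $X$. There are at most $2^\Lambda$ records, where $\Lambda=Wb+|X|\log q$.

Fix a record. The nodes of $V_0$ have fixed neighborhoods, and every message entering $V_0$ is recorded. The record therefore determines an execution of $V_0$, and with it all messages entering each $V_i$. By (R1), these messages and $\omega_i$ determine an execution of $V_i$. Let $R_i$ be the set of $\omega_i$ for which this execution produces the recorded outgoing messages and the recorded colors on $X\cap V_i$. By induction on the rounds, a wiring has the given record if and only if it belongs to $R_1\times\dots\times R_t$.

\paragraph{A Large Product Set.}
These product sets partition the wirings. Those of probability less than $2^{-\Lambda-\gamma}$ contribute at most $2^{-\gamma}$ to $\Pr[\mathcal E]$. So do those on which $\mathcal E$ has conditional probability less than $2^{-\gamma}$. Hence the product set $R$ of some record satisfies
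\[
\Pr[R]\ge2^{-\Lambda-\gamma}\qquad\text{and}\qquad\Pr[\mathcal E\mid R]\ge2^{-\gamma}\ .
\]
Let $\col:X\to[q]$ be the coloring in this record. It has $\seg(\col)\le\sigma$. Using this fixed $\col$, define for \emph{every} wiring the sets
\[
S_i=\{(h,\col(\omega_i(h,j))):h\in[H],\ j\in[m]\}\ \subseteq\ U:=[H]\times\col(X)\ .
\]
Note that $|U|\le M$.

Conditioned on $R$, the sets $S_i$ are independent. On $R\cap\mathcal E$ they are pairwise disjoint, because terminals selected by different players at one hub are distinct and, by (R2), within distance $k$. Apply Lemma~\ref{lem:containers} to the law conditioned on $R$, and multiply by $\Pr[R]$. We obtain pairwise disjoint sets $A_i\subseteq U$ such that, for an unconditioned random wiring,
\begin{equation}\label{eq:large}
\Pr[S_i\subseteq A_i\text{ for all }i]\ \ge\ 2^{-\Lambda-(2t\sqrt M+3)\gamma}\ \ge\ 2^{-\Lambda-4t\gamma\sqrt M}\ .
\end{equation}
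The last step uses $t\sqrt M\ge2$.

\paragraph{Disjoint Containers Are Small.}
Let $a_{i,h}$ be the fraction of $x\in X_{i,h}$ with $(h,\col(x))\in A_i$. Each pair $(h,c)$ lies in at most one $A_i$, so
\[
\frac1{tH}\sum_{i,h}a_{i,h}\le\seg(\col)\le\sigma\ .
\]
The slots are independent. By the inequality of arithmetic and geometric means,
\[
\Pr[S_i\subseteq A_i\text{ for all }i]=\prod_{i,h}a_{i,h}^{\,m}\le\sigma^{tHm}\ .
\]
Together with \eqref{eq:large}, this gives $\Lambda+4t\gamma\sqrt M\ge tHm\log(1/\sigma)$, contradicting \eqref{eq:cond}. \qed

\section{Coloring at the Congestion Limit}\label{sec:algorithm}

In this section we prove Proposition~\ref{prop:upper}. We assume $\Delta\ge\log^{24}n$ and set
\[
q=\Delta^k+1,\qquad\eps=\Delta^{-1/8},\qquad s=\ceil{\sqrt\Delta},\qquad g=\floor{q/s}\ .
\]
A \emph{word} has $O(\log n)$ bits. We use two communication tools.

\begin{fact}[Parallel Trees]\label{fact:trees}
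Let $1\le i\le k$, and suppose each ball of radius $i-1$ contains at most $\kappa$ sources. In $O(\kappa)$ rounds, we can build a BFS tree of depth $i$ from every source, with each node learning its depth in each tree. A broadcast or convergecast of at most $z$ words per tree edge, in all trees at once, then takes $O(\kappa z)$ rounds.
\end{fact}

\begin{proof}
Proceed one depth at a time. If $v$ is the parent endpoint of an edge in the tree of $x$, then $x\in B_{i-1}(v)$. So each edge serves at most $2\kappa$ sources.
\end{proof}

\begin{lemma}[Set Intersection, \cite{HPZZ20}]\label{lem:intersection}
Two parties with public coins, each holding a set of size at most $m$, can compute the intersection with $O(\log m)$ messages and $O(m+E)$ bits in total, with error probability at most $2^{-E}$.
\end{lemma}

We take $E=\Theta(\log n)$. Our inputs have $\poly(n)$ bits, so Newman's theorem \cite{Newman91} replaces the public coins by $O(\log n)$ transmitted bits, adding $1/\poly(n)$ to the error. The protocol thus runs over an edge in $O(m/\log n+\log n)$ rounds and succeeds w.h.p.

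\subsection{Groups \& Junctions}\label{sec:groups}

Each node is independently \emph{deferred} with probability $\eps$. Otherwise it is \emph{active}, and it joins a uniformly random \emph{group} in $[g]$. Each group receives its own block of $s$ colors.

\begin{definition}[Junction]
For odd $k$, a \emph{junction} is the pair of endpoints of an edge, and its \emph{coordinator} is the endpoint with the smaller identifier. For even $k$, each non-isolated node $w$ is the coordinator of a junction consisting of all neighbors of $w$.

For a junction $J$, let $B(J)=\bigcup_{u\in J}B_r(u)$. A group is \emph{repeated at $J$} if at least two of its members lie in $B(J)$.
\end{definition}

Two distinct nodes are within distance $k$ if and only if they lie in a common set $B(J)$. One direction is the triangle inequality. For the other, take a middle edge (odd $k$) or a middle node $w$ (even $k$) of a shortest path. In the even case $B(J)=B_{r+1}(w)$, because $r\ge1$.

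In both cases $|B(J)|\le4\Delta^{\floor{k/2}}$. Each edge connects a member to its coordinator in at most two junctions, so all junctions can work in parallel.

\begin{lemma}[Random Groups]\label{lem:groups}
With high probability:
\begin{enumerate}
\item[(i)] each active node has fewer than $s$ other members of its group within distance $k$;
\item[(ii)] each ball of radius $r$ contains $O(\eps\Delta^r)$ deferred nodes;
\item[(iii)] for each junction $J$, only $O(s)$ nodes of $B(J)$ belong to groups repeated at $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), condition on the group of the node. The count is binomial with mean at most $(1-\eps)q/g\le(1-\eps)(1+1/g)s\le(1-\eps/2)s$. It reaches $s$ with probability $e^{-\Omega(\eps^2s)}=e^{-\Omega(\Delta^{1/4})}$. Part (ii) is a direct Chernoff bound.

For (iii), reveal the choices of the nodes of $B(J)$ one at a time. Each joins an already represented group with probability at most $|B(J)|/g$. The number of such collisions is dominated by a binomial variable with mean $|B(J)|^2/g=O(s)$, so it is $O(s)$ w.h.p. The number of nodes in repeated groups is at most twice the number of collisions.
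\end{proof}

From now on we assume that these three properties hold.

\subsection{Finding Repeated Groups}\label{sec:repeated}

The difficulty is to tell two members of a group from one member seen along two paths. Sending identifiers to the coordinator would cost $\Theta(\log n)$ bits per node, while we can spend only $O(\lambda)$.

\begin{lemma}[Repeated Groups]\label{lem:repeated}
In $O(\lambda\Delta^r/\log n+\Delta^{r-1}+s)$ rounds, w.h.p., the members of every junction learn which groups are repeated at it.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:trees} with all nodes as sources and depth $r$. In $O(\Delta^{r-1})$ rounds, each node $u$ learns the identifiers and groups in $B_r(u)$. Let $\Gamma(u)$ be the set of groups represented there. For $j\in\Gamma(u)$, let $\id_u(j)$ be the least identifier of a member of $j$ in $B_r(u)$.

Fix a junction $J$, and let $J_j=\{u\in J:j\in\Gamma(u)\}$. Call a group $j$ \emph{split} if the values $\id_u(j)$, for $u\in J_j$, are not all equal. A group is repeated at $J$ exactly when it is split or has two members in a single ball $B_r(u)$ with $u\in J$. Each $u\in J$ reports the groups of the second kind to the coordinator. This takes $O(s)$ words by (iii). It remains to find the split groups.

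\emph{Aligning the groups.}
The coordinator first learns each set $J_j$ of size at least two. For even $k$, every $u\in J$ sends it $\Gamma(u)$, using $O(\Delta^r\log\Delta)$ bits. For odd $k$, the two members $u,v$ compute $\Gamma(u)\cap\Gamma(v)$ by Lemma~\ref{lem:intersection}, using $O(\Delta^r)$ bits.

Order each $J_j$ by identifier. Each $u\in J_j$ then learns $|J_j|$ and its own position in $J_j$. For even $k$, this costs another $O(\log\Delta)$ bits per group of $\Gamma(u)$. For odd $k$, it follows from the intersection.

\emph{Comparing identifiers.}
Fix a sufficiently large prime $P=\poly(n)$, larger than $g$ and all identifiers. The coordinator announces a random $\xi\in\mathbb F_P$. For $J_j=\{u_1,\dots,u_f\}$, define
\[
z_j=\sum_{i=1}^{f-1}\xi^i\bigl(\id_{u_i}(j)-\id_{u_{i+1}}(j)\bigr)\in\mathbb F_P\ ,
\]
where an empty sum is zero. If $j$ is not split, then $z_j=0$. If $j$ is split, then $z_j$ is a nonzero polynomial in $\xi$ of degree less than $\Delta$, so it vanishes with probability at most $\Delta/P$. W.h.p., the support of $z\in\mathbb F_P^g$ is therefore the set of split groups. By (iii), its size is at most a known bound $\kappa=O(s)$.

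Write $z=\sum_{u\in J}z^{(u)}$, where $z^{(u)}$ collects the terms involving $\id_u$. Node $u$ can compute $z^{(u)}$ from $\xi$ and its positions. It sends the $2\kappa$ field elements $\sum_jz^{(u)}_j\,j^e$, for $0\le e<2\kappa$. By adding them up, the coordinator obtains the same sums for $z$.

Any set of at most $2\kappa$ columns of the Vandermonde matrix $(j^e)_{e,j}$ is linearly independent. So $z$ is the only vector with these sums and at most $\kappa$ nonzero entries. The coordinator recovers it and announces the $O(s)$ repeated groups to $J$.
\end{proof}

\subsection{Coloring Active Nodes}\label{sec:active}

\begin{lemma}\label{lem:active}
Once the repeated groups are known, all active nodes can be colored w.h.p.\ in $O(s\Delta^{r-1}\log n)$ rounds.
\end{lemma}

\begin{proof}
Let $F$ be the graph joining two active nodes if they belong to the same group and are within distance $k$. By (i), its maximum degree is less than $s$. We show how every active node can send one word to all its $F$-neighbors in $O(s\Delta^{r-1})$ rounds.

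Each active node broadcasts its word, tagged with its identifier and group, in its tree of depth $r$. In each junction $J$, the members forward to the coordinator the words from groups repeated at $J$. The coordinator returns the union to all members. By (iii), these messages have $O(s)$ words.

For each active $x\in B_r(u)$, node $u$ now holds the words of the other members of $x$'s group in $B(J)$, for all junctions $J\ni u$. These all come from $F$-neighbors of $x$, and the word of every $F$-neighbor is held by some $u\in B_r(x)$. A convergecast that removes duplicates delivers them to $x$, with fewer than $s$ words per tree edge. By Fact~\ref{fact:trees}, this takes $O(s\Delta^{r-1})$ rounds.

We can therefore run the classical random color trial on $F$ with $s$ colors. It needs $O(\log n)$ such broadcast rounds w.h.p.\ \cite{Johansson99}. Each node interprets its color within the block of its group. Since the blocks are disjoint, active nodes within distance $k$ get different colors.
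\end{proof}

\subsection{Coloring Deferred Nodes}\label{sec:deferred}

The \emph{palette} $\Psi(x)$ of an uncolored node $x$ is the set of colors of $[q]$ not used in $B_k(x)$. Let $d^\circ(x)$ be the number of other uncolored nodes in $B_k(x)$. For $k\ge3$, palettes are never very small.

\begin{fact}\label{fact:palette}
We always have $|\Psi(x)|>d^\circ(x)$ and $|\Psi(x)|\ge q/(2\Delta)$.
\end{fact}

\begin{proof}
The degree of $G^k$ is at most $D_k=\Delta\sum_{i<k}(\Delta-1)^i$. We have $D_3=\Delta^3-\Delta^2+\Delta$ and $D_{i+1}=\Delta+(\Delta-1)D_i\le\Delta D_i$. Hence $D_k\le(1-\frac1{2\Delta})\Delta^k$. Both claims follow from $|\Psi(x)|\ge q-D_k+d^\circ(x)$.
\end{proof}

\paragraph{Setup.}
Build BFS trees of depth $r+1$ from the deferred nodes. By (ii) and Fact~\ref{fact:trees}, one word per tree edge costs $O(\eps\Delta^r)$ rounds. We maintain the following invariant:
\begin{center}
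every node $w$ knows the set of colors used in $B_{k-r-1}(w)$.
\end{center}
To establish it, the active nodes broadcast their colors to distance $r$, in $O(\Delta^{r-1})$ rounds. For odd $k$ we have $k-r-1=r$, so this suffices. For even $k$, each node $u$ also sends the set of colors used in $B_r(u)$ to its neighbors, using $O(\Delta^r\log\Delta)$ bits.

\begin{lemma}[Color Sampling]\label{lem:sample}
Given the invariant, in $O(\eps\Delta^r\log n)$ rounds each uncolored node $x$ can sample $c_x\in\Psi(x)\cup\{\bot\}$ such that $\Pr[c_x=\bot]\le1/n$ and $\Pr[c_x=c]\le3/|\Psi(x)|$ for every color $c$. Given the current coloring, the samples of different nodes are independent.
\end{lemma}

\begin{proof}
Fix a prime $P'\in[q,2q]$ and identify $\mathbb F_{P'}$ with $[P']$. Let $\tau=\Theta(\log n)$ be even, with $16\cdot2^{-\tau/2}\le1/(nq)$, and let $\ell=64\tau\Delta\le P'$.

Node $x$ draws a random polynomial $f_x$ of degree less than $\tau$ over $\mathbb F_{P'}$ and broadcasts it in its tree. Its \emph{candidates} $f_x(1),\dots,f_x(\ell)$ are uniform and $\tau$-wise independent. Each node $w$ of the tree marks the indices whose candidates are used in $B_{k-r-1}(w)$. The union of the marked indices is convergecast to $x$. If a tree edge would carry more than $145\tau$ indices, an overflow flag is sent to $x$ instead. This takes $O(\eps\Delta^r\tau)$ rounds.

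Overflow is unlikely. Consider a child $x'$ of $x$. Every index marked in the subtree of $x'$ has its candidate among the colors used in $B_{k-1}(x')$. There are at most $2\Delta^{k-1}$ such colors, so the expected number of such indices is at most $2\ell/\Delta=128\tau$. By Lemma~\ref{lem:limited}, there are more than $145\tau$ with probability at most $8\cdot2^{-\tau/2}$. So overflow has probability at most $8\Delta\cdot2^{-\tau/2}$.

We have $B_k(x)=\bigcup_{w\in B_{r+1}(x)}B_{k-r-1}(w)$. Without overflow, $x$ thus learns the set $I_x=\{i\in[\ell]:f_x(i)\in\Psi(x)\}$. It sets $c_x=f_x(i)$ for a uniformly random $i\in I_x$. If there is an overflow or $I_x$ is empty, it sets $c_x=\bot$.

By Fact~\ref{fact:palette}, the mean of $|I_x|$ is $\mu=\ell|\Psi(x)|/P'\ge16\tau$. By Lemma~\ref{lem:limited}, $|I_x|<\mu/2$ has probability at most $8\cdot2^{-\tau/2}$. This gives $\Pr[c_x=\bot]\le8(\Delta+1)2^{-\tau/2}\le1/n$. Moreover,
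\[
\Pr[c_x=c]\le\frac2\mu\sum_{i\in[\ell]}\Pr[f_x(i)=c]+8\cdot2^{-\tau/2}\le\frac2{|\Psi(x)|}+\frac1q\le\frac3{|\Psi(x)|}\ .
\]
Finally, $c_x$ depends only on the current coloring and the coins of $x$.
\end{proof}

\begin{lemma}\label{lem:deferred}
After the setup, all deferred nodes can be colored w.h.p.\ in $O(\eps\Delta^r\log^2n)$ rounds.
\end{lemma}

\begin{proof}
In each iteration, every uncolored node $x$ samples $c_x$ by Lemma~\ref{lem:sample}. If $c_x\ne\bot$, then $x$ \emph{tries} $c_x$ with probability $1/6$, by broadcasting it in its tree.

A node that sees two sources try the same color, with depths summing to at most $k$, reports a conflict to both. Reports are aggregated into one bit per tree edge. Since $k\le2(r+1)$, every conflict is seen by a middle node of a shortest path. A trying node that receives no report keeps its color and announces it to distance $r+1\ge k-r-1$. This preserves both properness and the invariant.

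By independence and Fact~\ref{fact:palette}, the probability that $x$ tries a color and has a conflict is at most
\[
\frac16\cdot\frac{d^\circ(x)}6\cdot\frac3{|\Psi(x)|}\le\frac1{12}\ .
\]
Since $x$ tries a color with probability at least $(1-1/n)/6$, it gets colored with probability at least $1/13$. After $O(\log n)$ iterations, all nodes are colored w.h.p.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemmas~\ref{lem:repeated}, \ref{lem:active} and \ref{lem:deferred}, together with the setup of Section~\ref{sec:deferred}, color all nodes w.h.p.\ in
\[
O\left(\frac{\lambda\Delta^r}{\log n}+\Delta^{r-1/2}\log n+\Delta^{r-1/8}\log^2n\right)
\]
rounds. For $\Delta\ge\log^{24}n$, the first term dominates. This proves Proposition~\ref{prop:upper}.

For $n\ge\Delta^{k+1}$, Proposition~\ref{prop:lower} with $\alpha=2$ shows that every algorithm has budget $\Omega(\lambda\Delta^r)$. It therefore needs $\Omega(\lambda\Delta^r/\log n)$ rounds. \qed

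\begin{thebibliography}{CFG$^+$19}
\small

\bibitem[AF85]{AF85} N. Alon and P. Frankl. The maximum number of disjoint pairs in a family of subsets. \emph{Graphs and Combinatorics}, 1985.

\bibitem[BFS86]{BFS86} L. Babai, P. Frankl, and J. Simon. Complexity classes in communication complexity theory. \emph{FOCS}, 1986.

\bibitem[BCM$^+$21]{BCMOS21} A. Balliu, K. Censor-Hillel, Y. Maus, D. Olivetti, and J. Suomela. Locally checkable labelings with small messages. \emph{DISC}, 2021.

\bibitem[BG24]{BG24} L. Barenboim and U. Goldenberg. Speedup of distributed algorithms for power graphs in the CONGEST model. \emph{DISC}, 2024. arXiv:2305.04358.

\bibitem[BR94]{BR94} M. Bellare and J. Rompel. Randomness-efficient oblivious sampling. \emph{FOCS}, 1994.

\bibitem[CKP17]{CKP17} K. Censor-Hillel, S. Khoury, and A. Paz. Quadratic and near-quadratic lower bounds for the CONGEST model. \emph{DISC}, 2017.

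\bibitem[CFG$^+$19]{CFGUZ19} Y.-J. Chang, M. Fischer, M. Ghaffari, J. Uitto, and Y. Zheng. The complexity of $(\Delta+1)$ coloring in congested clique, massively parallel computation, and centralized local computation. \emph{PODC}, 2019.

\bibitem[DOR21]{DOR21} N. Dershowitz, R. Oshman, and T. Roth. The communication complexity of multiparty set disjointness under product distributions. \emph{STOC}, 2021.

\bibitem[FHN20]{FHN20} P. Fraigniaud, M. M. Halld\'orsson, and A. Nolin. Distributed testing of distance-$k$ colorings. \emph{SIROCCO}, 2020.

\bibitem[FHN23]{FHN23} M. Flin, M. M. Halld\'orsson, and A. Nolin. Fast coloring despite congested relays. \emph{DISC}, 2023. arXiv:2308.01359.

\bibitem[FHN24a]{FHN24a} M. Flin, M. M. Halld\'orsson, and A. Nolin. Decentralized distributed graph coloring: cluster graphs. arXiv:2405.07725, 2024.

\bibitem[FHN24b]{FHN24b} M. Flin, M. M. Halld\'orsson, and A. Nolin. Decentralized distributed graph coloring II: degree+1-coloring virtual graphs. \emph{DISC}, 2024. arXiv:2408.11041.

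\bibitem[HKM20]{HKM20} M. M. Halld\'orsson, F. Kuhn, and Y. Maus. Distance-2 coloring in the CONGEST model. \emph{PODC}, 2020.

\bibitem[HKMN20]{HKMN20} M. M. Halld\'orsson, F. Kuhn, Y. Maus, and A. Nolin. Coloring fast without learning your neighbors' colors. \emph{DISC}, 2020.

\bibitem[HKNT22]{HKNT22} M. M. Halld\'orsson, F. Kuhn, A. Nolin, and T. Tonoyan. Near-optimal distributed degree+1 coloring. \emph{STOC}, 2022.

\bibitem[HN23]{HN23} M. M. Halld\'orsson and A. Nolin. Superfast coloring in CONGEST via efficient color sampling. \emph{Theoretical Computer Science}, 2023.

\bibitem[HNT22]{HNT22} M. M. Halld\'orsson, A. Nolin, and T. Tonoyan. Overcoming congestion in distributed coloring. \emph{PODC}, 2022.

\bibitem[HPZZ20]{HPZZ20} D. Huang, S. Pettie, Y. Zhang, and Z. Zhang. The communication complexity of set intersection and multiple equality testing. \emph{SODA}, 2020. We use the full version, arXiv:1908.11825 (see its Table~1).

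\bibitem[HMST24]{HMST24} Z. Hunter, A. Milojevi\'c, B. Sudakov, and I. Tomon. Disjoint pairs in set systems and combinatorics of low rank matrices. arXiv:2411.13510, 2024.

\bibitem[HMST26]{HMST26} Z. Hunter, A. Milojevi\'c, B. Sudakov, and I. Tomon. Communication complexity of disjointness under product distributions. arXiv:2603.19490, 2026.

\bibitem[Joh99]{Johansson99} \"O. Johansson. Simple distributed $\Delta+1$-coloring of graphs. \emph{Information Processing Letters}, 1999.

\bibitem[Lin92]{Linial92} N. Linial. Locality in distributed graph algorithms. \emph{SIAM Journal on Computing}, 1992.

\bibitem[MPU23]{MPU23} Y. Maus, S. Peltonen, and J. Uitto. Distributed symmetry breaking on power graphs via sparsification. \emph{PODC}, 2023.

\bibitem[New91]{Newman91} I. Newman. Private vs.\ common random bits in communication complexity. \emph{Information Processing Letters}, 1991.

\bibitem[Par18]{Parter18} M. Parter. $(\Delta+1)$ coloring in the congested clique model. \emph{ICALP}, 2018.

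\end{thebibliography}

\appendix

\section{Concentration Inequalities}

\begin{lemma}[Chernoff Bound]
Let $Z$ be a sum of independent $\{0,1\}$-valued variables with $\Exp Z\le\mu$. For $0<\delta\le1$, we have $\Pr[Z\ge(1+\delta)\mu]\le e^{-\delta^2\mu/3}$.
\end{lemma}

\begin{lemma}[Limited Independence, \cite{BR94}]\label{lem:limited}
Let $\tau\ge4$ be even, and let $Z$ be a sum of $\tau$-wise independent $[0,1]$-valued variables with $\Exp Z=\mu$. For every $y>0$,
\[
\Pr[\,|Z-\mu|\ge y\,]\le8\left(\frac{\tau\mu+\tau^2}{y^2}\right)^{\tau/2}.
\]
\end{lemma}

In Lemma~\ref{lem:sample}, we use this with $\mu\le128\tau$ and $y=17\tau$, and with $\mu\ge16\tau$ and $y=\mu/2$. In both cases the fraction is less than $1/2$.

\end{document}
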